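\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,tikz,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\half}{\tfrac12}
\newcommand{\hQ}{\widehat Q}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Gen}{\mathrm{Gen}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\rel}{\mathrel{\mathcal R}}
\newcommand{\one}{\mathbf 1}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }

\title{Sculpture Suffices in Concurrency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Higher-dimensional automata (HDA) are strictly more expressive than Petri nets. Fahrenberg, Johansen, Trotter and Ziemia\'nski have shown that even acyclic HDA need not be sculptures, that is, subcomplexes of a hypercube. We prove that both gaps close once events may be hidden. Every finite consistent HDA is obtained from a bounded Petri net by hiding silent transitions, and every acyclic one is obtained in this way from a finite sculpture. The hiding map introduces no divergence, is a branching hereditary history-preserving bisimulation, and preserves the homotopy type of every component of every execution space. In this sense Pratt's thesis that sculpting suffices for modelling concurrency is correct, and looping PV programs capture both the behaviour and the geometry of finite HDA. Safe nets do not suffice. We also show that it is decidable whether a finite acyclic HDA is hereditary history-preserving bisimilar to some sculpture without silent events.
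\end{abstract}

\maketitle

\section{Introduction}

Models which distinguish $a\,|\,b$ from $a.b+b.a$ come in two kinds. In event structures~\cite{Win86}, ST-structures~\cite{Joh16} and Petri nets, a state is determined by the events that have started or terminated. In \emph{higher-dimensional automata} (HDA)~\cite{Pra91,vG06} the states are primitive, and concurrency is expressed by cubes glued between them. Van Glabbeek~\cite{vG06} translated nets and event structures into HDA, respecting \emph{hereditary history-preserving} (hhp) bisimilarity, the finest behavioural equivalence in his spectrum. He also gave an HDA, now called the broken box, which comes from no net.

Pratt~\cite{Pra00} had proposed that all concurrent behaviour can be modelled by \emph{sculpting}, that is, by deleting cells from one large cube. Fahrenberg, Johansen, Trotter and Ziemia\'nski~\cite{FJTZ21} made this precise. They identified sculptures with regular ST-structures, with regular Chu spaces over $\mathbf 3$, and with the Euclidean complexes that model PV programs in directed topology~\cite{FGHMR16}. They then exhibited small acyclic HDA which are not sculptures.

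In these separations every event is observable. An implementation, however, may use internal events for its own bookkeeping. In this paper we show that this is all it takes. Our main result, Theorem~\ref{th:main}, is a converse to van Glabbeek's translation:
\begin{quote}
\emph{Every finite HDA has a resolution by a bounded Petri net, and every finite acyclic HDA has a resolution by a finite sculpture.}
\end{quote}
A \emph{resolution} of $Q$ is an HDA with silent events, together with a map to $Q$ that hides them. Silent activity always terminates, all steps and all homotopies of $Q$ can be lifted, and execution spaces are preserved component by component up to homotopy equivalence. In particular, a resolution is a \emph{branching hhp-bisimulation}. We define this notion below; without silent events it is exactly hhp-bisimulation. As in~\cite{FJTZ21}, all HDA are assumed to be consistent, meaning that no event is concurrent with itself.

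\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,x=1.5cm,y=1.3cm]
\foreach \s/\n/\l in {0/1/b,3.4/2/c}{
\begin{scope}[shift={(\s,0)}]
\fill[black!12] (0,0) rectangle (2,1);
\draw[->] (0,0)--node[below]{$d$}(1,0);
\draw[->] (1,0)--node[below]{$\vphantom{d}\l$}(2,0);
\draw[->] (1,1)--node[above]{$\l$}(2,1);
\draw[->] (1,0)--(1,1);
\draw[->] (2,0)--node[right]{$a$}(2,1);
\draw[->,line width=1.6pt] (0,0)--node[left]{$a$}(0,1);
\draw[->,line width=1.6pt] (0,1)--node[above]{$d$}(1,1);
\node at (.5,.5) {$q_{\n}$};
\node[below left] at (0,0) {$I$};
\end{scope}}
\end{tikzpicture}
\caption{The speed game of~\cite{Joh16}. The two strips are glued along their thick edges.}
\label{fig:speed}
\end{figure}

The speed game in Figure~\ref{fig:speed} shows the difficulty. Two $d$-transitions leave the initial state and have different futures. Running either of them and then $a$ gives homotopic paths. In a net or a sculpture, homotopic paths consist of the same events, so one event $d$ has to play both roles. A silent step could select the role in advance, but it must not take away the other option. Nor can we simply log the current cell by silent transitions, since homotopic paths would then fire different transitions.

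We solve the first problem by making many copies of each event. A \emph{chart} assigns roles to the copies in such a way that every role is available, and silent steps only change the chart. We solve the second problem by storing information in the \emph{order} of silent events. There is one counter for each chart, all counters keep increasing, and the charts in force are those whose counters lag furthest behind. The admissible counter values are closed under minimum. This property lets us lift homotopies of all dimensions.

The result has definite limits, collected in Theorem~\ref{th:limits}. Silent events cannot be avoided, and they must be allowed to run before a homotopy is matched. Moreover, bounded nets cannot be replaced by safe ones. Thus hiding removes the distinction between nets and HDA, while the distinction between safe and bounded nets survives.

Earlier translations from automata to nets have a different scope. Region theory characterizes the step transition systems and HDA that are \emph{isomorphic} to the behaviour of a net~\cite{Muk92,Bad96}, and Goubault and Mimram~\cite{GM12} relate the two models by an adjunction. Label splitting turns every finite transition system into a net~\cite{CKLY98}, but concerns interleaving behaviour only. On the geometric side, Ziemia\'nski~\cite{Zie16} realized any one finite homotopy type as a component of the execution space of a PV program. Our nets are looping PV programs, and one such program realizes all execution spaces of a given HDA together with its branching behaviour. We use his encoding of forbidden cells by semaphores. The view of bisimulation as a lifting property comes from~\cite{Fah05}, and our copies of events are in the spirit of the hypergraph covers of Hodkinson and Otto~\cite{HO03}.

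\para{Structure of the paper}
Section~\ref{se:background} recalls the models and extends hhp-bisimulation to silent events, and Section~\ref{se:res} introduces resolutions. The main construction is in Section~\ref{se:euclid}, where we resolve a finite HDA by a periodic Euclidean complex. Section~\ref{se:nets} turns this complex into a net or a sculpture.

Section~\ref{se:decide} asks when silent events can be dispensed with. The algorithm of~\cite{FJTZ21} decides whether an HDA is isomorphic to a sculpture. We decide whether an acyclic HDA is hhp-bisimilar to one. Figure~\ref{fig:summary} gives an overview.

\begin{figure}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & no silent events & silent events\\\hline
finite HDA by bounded nets & not always & always (Thm.~\ref{th:main})\\
acyclic HDA by sculptures & not always; decidable (Thm.~\ref{th:decide}) & always (Thm.~\ref{th:main})\\
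acyclic HDA by safe nets & not always & not always (Thm.~\ref{th:limits})
\end{tabular}
\caption{Representability of finite HDA up to (branching) hhp-bisimilarity.}
\label{fig:summary}
\end{figure}

\section{HDA, Sculptures, and Petri Nets}\label{se:background}

Fix a set of \emph{actions} containing a silent action $\tau$. We write $\one_A$ for the indicator vector of a set $A$, and $\one_j$ for that of $\{j\}$. Vectors are ordered coordinatewise.

\para{Higher-dimensional automata}
An \emph{HDA} $Q$ has a set $U$ of \emph{directions}, each labelled by an action, and a set of \emph{cells}. Each cell $q$ has a finite set $\lambda(q)\subseteq U$ of \emph{active} directions. For every $u\in\lambda(q)$ there are cells $s_uq$ and $t_uq$ with active set $\lambda(q)\setminus\{u\}$, and
\[
\alpha_u\beta_v=\beta_v\alpha_u\qquad(u\ne v,\quad\alpha,\beta\in\{s,t\}).
\]
The \emph{dimension} of $q$ is $|\lambda(q)|$. Cells of dimension $0$ are \emph{states}, and one state $I$ is initial.

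These are the \emph{consistent} HDA of~\cite[Sec.~2]{FJTZ21}, with face maps indexed by universal labels instead of numbers. Autoconcurrency is allowed, since different directions may carry the same action.

The \emph{faces} of $q$ are the cells obtained from it by zero or more face maps, and the \emph{lower faces} are those obtained by maps $s_u$ only. For $B\subseteq\lambda(q)$, let $q|_B$ be the lower face with active set $B$. The \emph{bottom} of $q$ is the state $q|_\emptyset$, and its \emph{top} is the state obtained by applying all $t_u$.

A \emph{step} is either a \emph{start} $s_uq\to q$, written $u^+$, or a \emph{termination} $q\to t_uq$, written $u^-$. A \emph{path} is a finite sequence of consecutive steps beginning at $I$. An HDA is \emph{acyclic} if no nonempty sequence of steps returns to its first cell.

Let $u\ne v$ be active in a cell $r$. A \emph{swap across $r$} replaces a segment of a path by its partner in one of the following three pairs:
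\[
\begin{array}{rcl}
s_us_vr\to s_vr\to r&\quad\text{and}\quad&s_us_vr\to s_ur\to r,\\
r\to t_ur\to t_ut_vr&\text{and}&r\to t_vr\to t_ut_vr,\\
s_ur\to r\to t_vr&\text{and}&s_ur\to s_ut_vr\to t_vr.
\end{array}
\]
Swaps are the elementary homotopies of~\cite{vG06,FJTZ21}. Paths connected by swaps are \emph{homotopic}.

A start can always be swapped with the following step, unless that step is its own termination. It follows that the cells reachable by paths are closed under faces. Unreachable cells play no role, and we identify an HDA with its reachable part.

\para{Euclidean complexes and sculptures}
For a set $J$ of labelled directions, the \emph{grid} $G_J$ consists of the finitely supported vectors $x\in(\half\Z)^J$, with
\[
\lambda(x)=\{j\mid x_j\notin\Z\},\qquad s_jx=x-\half\one_j,\qquad t_jx=x+\half\one_j .
\]
The \emph{vertices} of $x$ are its faces in $\Z^J$. A \emph{Euclidean complex} is a subset of a grid that is closed under faces, together with an initial state. It is a \emph{sculpture} if it lies in $\{0,\half,1\}^J$ and has initial state $0$.

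A Euclidean complex becomes a sculpture when each unit interval that it uses on an axis is made into a direction of its own~\cite[Sec.~5]{FJTZ21}. Such a splitting of directions changes neither cells, nor paths, nor swaps, and we perform it tacitly.

\para{Petri nets}
We use finite place/transition nets with labelled transitions, under the collective token semantics~\cite{vG06,ABFHS25}. We only consider nets in which no transition can fire concurrently with itself. The HDA of such a net has the transitions as directions. Its cells are pairs $(M,A)$ of a marking and a set of transitions, with $\lambda(M,A)=A$ and
\[
s_u(M,A)=(M+{}^\bullet u,\,A\setminus\{u\}),\qquad t_u(M,A)=(M+u^\bullet,\,A\setminus\{u\}).
\]
The initial state is given by the initial marking. We identify a net with its HDA. A net is \emph{bounded} if it has finitely many reachable markings, and \emph{safe} if none of them has two tokens on one place.

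\para{Silent events and bisimulation}
Directions labelled $\tau$, and their steps, are \emph{silent}; the others are \emph{visible}. The \emph{trace} of a path lists its visible steps. A start is recorded by its action, and a termination by the position of the matching start in the list.

A swap is \emph{silent} if at least one of its two steps is silent. Otherwise it exchanges the $j$-th and $(j+1)$-th visible steps for some $j$, and we call it a \emph{$j$-swap}. We write $\pi\Rightarrow\pi'$ if $\pi'$ extends $\pi$ by zero or more silent steps, and $\pi\approx\pi'$ if the two paths are connected by zero or more silent swaps.

\begin{defi}\label{de:bisim}
A \emph{branching hhp-bisimulation} between two HDA is a relation $\mathcal R$ between their paths which relates the empty paths, and for which $\pi\rel\rho$ implies the following conditions and their symmetric counterparts.
\begin{enumerate}[label=(B\arabic*)]
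\item $\pi$ and $\rho$ have the same trace.
\item If $\pi'$ extends $\pi$ by one step, then either $\pi'\rel\rho$, or there are $\rho\Rightarrow\rho_1$ and a one-step extension $\rho'$ of $\rho_1$ with $\pi\rel\rho_1$ and $\pi'\rel\rho'$.
\item Every prefix of $\pi$ is related to a prefix of $\rho$.
\item If $\pi'$ arises from $\pi$ by a swap, then there are $\rho\Rightarrow\rho_0\approx\rho_1$ with $\pi\rel\rho_1$ such that $\pi'\rel\rho_1$ if the swap is silent, and $\pi'\rel\rho'$ for some $j$-swap $\rho'$ of $\rho_1$ if it is a $j$-swap.
\end{enumerate}
\end{defi}

Without silent directions this is the hhp-bisimulation of~\cite{vG06}; see also~\cite[Sec.~5]{ZGZ26}. Silent moves are treated as in branching bisimulation~\cite{vGW96}: a move may be matched after silent preparation, provided that the preparation stays inside the relation.

\para{Execution spaces}
A \emph{cube chain} to a state $w$ is a sequence of cells of positive dimension leading from $I$ to $w$, in which the top of each cell is the bottom of the next. A chain is \emph{refined} by choosing an ordered partition of the active set of each cell and running the blocks one after another along faces of that cell. The chains to $w$ form a poset $\Ch(Q,w)$, with finer chains being smaller.

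We attribute to a poset the topology of its order complex, and call $\Ch(Q,w)$ the \emph{execution space} of $w$. By~\cite{Zie20} it is weakly homotopy equivalent to the space of directed paths from $I$ to $w$ in the geometric realization of $Q$.

\section{Resolutions}\label{se:res}

From now on $Q$ denotes an HDA without silent directions.

\begin{defi}
A \emph{hiding map} $p:E\to Q$ consists of a label-preserving map $v\mapsto\bar v$ from the visible directions of $E$ to the directions of $Q$, and a map on cells which preserves the initial state. For each cell $e$, the visible directions in $\lambda(e)$ must be mapped bijectively onto $\lambda(p(e))$, and for $v\in\lambda(e)$ and $\alpha\in\{s,t\}$,
\[
p(\alpha_ve)=\begin{cases}\alpha_{\bar v}\,p(e)&\text{if $v$ is visible},\\ p(e)&\text{if $v$ is silent}.\end{cases}
\]
\end{defi}

A hiding map acts on paths by dropping the silent steps, and this preserves traces. It acts monotonically on cube chains by dropping the cells that become states. We call a cell \emph{stable} if no silent step leaves it.

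\begin{defi}\label{de:res}
A hiding map $p:E\to Q$ is a \emph{resolution} if the following hold.
\begin{enumerate}[label=(R\arabic*)]
\item $E$ has no infinite sequence of consecutive silent steps.
\item If $e$ is stable, then every start from $p(e)$ is the image of a start from $e$.
\item If $\pi$ ends in a stable cell and $\rho'$ arises from $p(\pi)$ by a $j$-swap, then there are $\pi_1\approx\pi$ and a $j$-swap $\pi'$ of $\pi_1$ with $p(\pi')=\rho'$.
\item If $e$ is a stable state, then $p$ induces a homotopy equivalence from each connected component of $\Ch(E,e)$ to a connected component of $\Ch(Q,p(e))$.
\end{enumerate}
\end{defi}

Terminations can always be lifted. By (R1) and (R2), every chain of one-dimensional cells in $Q$ therefore lifts to a chain ending in a stable state. Hence every component of every execution space of $Q$ occurs in (R4).

\begin{prop}\label{pr:bisim}
If $p:E\to Q$ is a resolution, then $\{(\pi,p(\pi))\mid\pi\text{ a path of }E\}$ is a branching hhp-bisimulation.
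\end{prop}

\begin{proof}
Conditions (B1) and (B3) are immediate in both directions. Silent steps and silent swaps of $\pi$ leave $p(\pi)$ unchanged, visible steps are mapped to steps, and $j$-swaps to $j$-swaps. Thus $Q$ matches all moves of $E$.

To match a move of $Q$, first extend $\pi$ silently to a stable cell, using (R1). Then a termination lifts automatically, a start lifts by (R2), and a swap lifts by (R3).
\end{proof}

\section{Every Finite HDA has a Euclidean Resolution}\label{se:euclid}

Let $Q$ be finite, with $N$ cells and maximal dimension $d\ge1$. We may assume that every direction is active in some cell, so that $|U|\le N$. We construct the resolution in two stages, $E\to\hQ\to Q$. The HDA $\hQ$ provides the copies of events, and $E$ adds the counters.

\para{Tags}
Choose a prime field $\F$ with $N\le|\F|\le2N$ and an injection $\iota$ of the cells of $Q$ into $\F$. Also identify the sets $\lambda(q)$, of which there are at most $N$, with distinct elements of $\F$. Let $\Pi$ be the set of polynomials over $\F$ of degree less than $2^d$. We will only use that the values $g(B)$ of a polynomial $g\in\Pi$ can be prescribed at any $2^d$ distinct sets $B$.

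Put $V=U\times\Pi$. We write its elements as $v=(\bar v,g_v)$, give $v$ the action of $\bar v$, and call $g_v$ its \emph{tag}. For $B\subseteq V$ let $\bar B=\{\bar v\mid v\in B\}$.

The cells of $\hQ$ are the pairs $y=(q,x)\in Q\times G_V$ for which $v\mapsto\bar v$ is a bijection from $\lambda(x)$ to $\lambda(q)$. We put $\lambda(y)=\lambda(x)$ and $\alpha_vy=(\alpha_{\bar v}q,\alpha_vx)$. The initial state is $(I,0)$, and the first projection is a hiding map $p_0:\hQ\to Q$. We call $x$ the \emph{position} of $y$ and
\[
h(y)=2\sum_{v\in V}x_v
\]
its \emph{height}. Every step increases the height by $1$.

\begin{lem}\label{le:tags}
For every path $\eta$ of $\hQ$, each swap of $p_0(\eta)$ is the image of a swap of $\eta$. Moreover, $p_0$ satisfies \textup{(R4)}.
\end{lem}

\begin{proof}
Consider a swap of $p_0(\eta)$ across $r$. Let $u,v\in V$ be the directions of the two corresponding steps of $\eta$, and let $x$ be the position between these steps. Move the coordinates $x_u$ and $x_v$ to the midpoints of the unit intervals used by the two steps, and call the result $x'$. Then $(r,x')$ is a cell of $\hQ$, and we can swap across it.

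A cube chain of $\hQ$ is the same as a cube chain of $Q$ together with a tag for the $k$-th occurrence of $u$ in that chain, for all $u$ and $k$. Refinement preserves the number and the order of the occurrences of each $u$. Hence $\Ch(\hQ,(q,x))$ is a disjoint union, indexed by the tag assignments that add up to $x$, of copies of the poset of chains to $q$ with prescribed numbers of occurrences. This poset is a union of components of $\Ch(Q,q)$.
\end{proof}

\para{Charts}
The HDA $\hQ$ need not be Euclidean, because different cells may have the same position. A chart will resolve this ambiguity locally.

Choose a prime $P$ with $L<P\le2L$, where $L=\max(|V|,2d+4)$, and identify $V$ with a subset of $\Z/P$. Define a homomorphism
\[
\psi:\Z^V\to(\Z/P)^{d+1},\qquad\psi(\one_v)=(1,v,v^2,\dots,v^d).
\]
By Newton's identities, a set $T\subseteq V$ with $|T|\le d$ is determined by $\psi(\one_T)$.

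\begin{defi}
A \emph{chart} is a triple $c=(w,\zeta,o)$, where $w$ is a state of $Q$, $\zeta\in(\Z/P)^{d+1}$ and $o\in\Pi$. A cell $(q,x)$ of $\hQ$ is a \emph{generator} of $c$ if $q|_\emptyset=w$, $\psi(\lfloor x\rfloor)=\zeta$, and
\begin{equation}\label{eq:chart}
\iota(q|_{\bar B})=o(\bar B)+\sum_{v\in B}g_v(\bar B)\qquad\text{for all nonempty }B\subseteq\lambda(x).
\end{equation}
The chart \emph{covers} all faces of its generators.
\end{defi}

Let $C$ be the finite set of charts. For a cell $y$ of $\hQ$, let $\Gen(y)$ be the set of charts of which $y$ is a generator, and $\Cov(y)\supseteq\Gen(y)$ the set of charts that cover $y$.

\begin{lem}\label{le:charts}
Let $y=(q,x)$ be a cell of $\hQ$.
\begin{enumerate}
\item $\Gen(y)\ne\emptyset$. We have $\Cov(y)\subseteq\Cov(y')$ for every face $y'$ of $y$, and $\Gen(y)\subseteq\Gen(y')$ for every lower face $y'$.
\item If $c\in\Cov(y)$, then $c$ and $x$ determine $y$.
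\item If $c\in\Gen(y)$ and $q=s_uq'$, then there is $v\in V$ with $\bar v=u$ such that $(q',x+\half\one_v)$ is a generator of $c$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The sets $\bar B$ in~\eqref{eq:chart} are distinct, and there are fewer than $2^d$ of them. So we can solve for $o$, which gives a chart in $\Gen(y)$. The claim on $\Cov$ is clear. A lower face has the same bottom as $y$, and its equations are among those for $y$.

(2) By (1), $y$ arises from a generator $(q^*,x^*)$ of $c=(w,\zeta,o)$ by terminating some set $T$ of directions. Then $\psi(\one_T)=\psi(\lfloor x\rfloor)-\zeta$. This determines $T$, and hence $x^*=x-\half\one_T$. If $\lambda(x^*)=\emptyset$, then $q^*=w$. Otherwise~\eqref{eq:chart} for $B=\lambda(x^*)$ determines $q^*$.

(3) The equations for subsets of $\lambda(x)$ already hold. Each new equation belongs to a set $B\cup\{v\}$ with $B\subseteq\lambda(x)$, and prescribes the value $g_v(\bar B\cup\{u\})$. These are at most $2^{d-1}$ values at distinct sets, so a suitable tag exists.
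\end{proof}

\para{Memory}
A \emph{memory} is a vector $m\in\Z^C$, with one counter for each chart. The charts \emph{in force} at $m$ are those $c$ for which $m_c$ is minimal. For a cell $y$ of $\hQ$ put
\[
\lo(y)=h(y)-(d-\dim y)-1,\qquad\hi(y)=h(y)+(d-\dim y)+2 .
\]

\begin{defi}
The set $M(y)$ of memories \emph{admissible} for $y$ is given by three conditions.
\begin{enumerate}[label=(M\arabic*)]
\item Every chart in force at $m$ covers $y$.
\item $\lo(y)\le m_c\le\hi(y)+1$ for all $c\in C$.
\item $m_c\le\hi(y)$ for some $c\in\Gen(y)$.
\end{enumerate}
\end{defi}

Condition (M1) allows the cell to be read off from its position, and (M2) prevents divergence. Condition (M3) ensures that a chart offering all continuations is in force when the counters stop.

Let $\sigma(c,k)$ be the memory with entry $k$ at $c$ and $k+1$ elsewhere. A \emph{staircase} is a sequence of memories in which each arises from the previous one by incrementing one counter.

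\begin{lem}\label{le:memory}
Let $y$ be a cell of $\hQ$.
\begin{enumerate}
\item If $y'$ is a face of $y$, then $M(y)\subseteq M(y')$ and $\hi(y)\le\hi(y')$.
\item $M(y)$ is closed under coordinatewise minimum.
\item If $m\le m'$ both lie in $M(y)$, then there is a staircase from $m$ to $m'$ in $M(y)$. Any two such staircases are connected, through staircases in $M(y)$, by exchanges of two consecutive increments.
\item The maximal elements of $M(y)$ are the memories $\sigma(c,\hi(y))$ with $c\in\Gen(y)$.
\item If $c\in\Cov(y)$ and $|k-h(y)|\le1$, then $\sigma(c,k)\in M(y)$, and all its entries are at most $\hi(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Passing to $s_vy$ keeps $\hi$, lowers $\lo$, and can only enlarge $\Gen$ and $\Cov$. Passing to $t_vy$ keeps $\lo$, raises $\hi$ by $2$, and can only enlarge $\Cov$. In the second case all entries of $m\in M(y)$ are at most $\hi(t_vy)$, so (M3) follows from $\Gen(t_vy)\ne\emptyset$.

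(2) A chart in force at $\min(m,m')$ is in force at $m$ or at $m'$. Conditions (M2) and (M3) are clearly preserved.

(3) Every memory between $m$ and $m'$ satisfies (M2) and (M3). Choose $c$ in force at $m$. First raise all other counters to their values in $m'$, and then raise the counter of $c$. During the first phase the minimum does not change, so only charts in force at $m$ are in force. During the second phase, any chart in force other than $c$ is also in force at $m'$. Thus (M1) holds throughout.

For the second claim we use induction on the length. Let the two staircases end by incrementing $c$ and $c'$, respectively. If $c=c'$, the induction hypothesis applies directly. Otherwise $m'-\one_c-\one_{c'}$ lies in $M(y)$ by (2), and it is at least $m$. Choose a staircase from $m$ to it, and continue to $m'$ in both possible ways. The results differ by one exchange, and by induction they are connected to the two given staircases.

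(4) These memories are admissible and pairwise incomparable. By (M2) and (M3), every admissible memory lies below one of them.

(5) The entries lie between $h(y)-1\ge\lo(y)$ and $h(y)+2\le\hi(y)$. Only $c$ is in force, and $\Gen(y)\ne\emptyset$.
\end{proof}

\begin{defi}
The HDA $E$ has the visible directions $V$ and the silent directions $C$. Its cells are the pairs
\[
(y,\mu)\in\hQ\times G_C\quad\text{such that all vertices of $\mu$ lie in $M(y)$},
\]
with faces taken in the appropriate component. Its initial state is $((I,0),m_0)$, where $m_0=\sigma(c_0,0)$ for some fixed chart $c_0$ covering $(I,0)$. We put $p(y,\mu)=p_0(y)$.
\end{defi}

By Lemma~\ref{le:memory}(1) and~(5), this defines an HDA, and $p:E\to Q$ is a hiding map.

\begin{lem}\label{le:E}
The map $((q,x),\mu)\mapsto(x,\mu)$ embeds $E$ into the grid $G_{V\sqcup C}$. The stable cells of $E$ are the pairs $(y,m)$ with $m$ maximal in $M(y)$, and $p$ satisfies \textup{(R1)} and \textup{(R2)}.
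\end{lem}

\begin{proof}
Take a chart in force at some vertex of $\mu$. It covers $(q,x)$, so it determines $q$ from $x$ by Lemma~\ref{le:charts}(2). Hence the map is injective.

Silent steps fix $y$ and increase $\mu$, so (M2) gives (R1). In a stable cell no silent direction is active, so $\mu$ is a memory $m$. By Lemma~\ref{le:memory}(3), a silent start from $(y,m)$ exists exactly if $m$ is not maximal.

Thus a stable cell has the form $(y,\sigma(c,\hi(y)))$ with $c\in\Gen(y)$. By Lemma~\ref{le:charts}(3), a start from $p_0(y)$ lifts to a start $y\to y'$ with $c\in\Gen(y')$. Since $\hi(y')=\hi(y)$, the same memory is admissible for $y'$. This proves (R2).
\end{proof}

\para{Lifting homotopies}
Conditions (R3) and (R4) both rest on the following description of how the memory can evolve.

A \emph{corridor} is a sequence $y_0,r_1,y_1,\dots,r_n,y_n$ of cells of $\hQ$ in which $y_0$ is initial and $y_{i-1},y_i$ are faces of $r_i$. A \emph{run} along it to a memory $m\in M(y_n)$ consists of memories
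\[
m_0\le m_1\le\dots\le m_n\le m_{n+1}=m,\qquad m_i\in M(r_i)\text{ for }1\le i\le n,
\]
and of a staircase from $m_i$ to $m_{i+1}$ in $M(y_i)$ for each $0\le i\le n$. Here $m_0$ is the initial memory. Two runs are \emph{adjacent} if one arises from the other by
\begin{enumerate}[label=(\alph*)]
\item exchanging two consecutive increments within a staircase, or
\item moving the last increment of a staircase to the beginning of the next one.
\end{enumerate}

\begin{lem}\label{le:runs}
Fix a corridor and a memory $m\in M(y_n)$.
\begin{enumerate}
\item Any two runs to $m$ are connected by a sequence of adjacent runs.
\item If $m$ is maximal and there are integers $0<k_1<\dots<k_n$ with $|k_i-h(r_i)|\le1$, then a run to $m$ exists.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma~\ref{le:memory}(3), runs with the same $m_1,\dots,m_n$ are connected. Next, suppose that $m^*\in M(r_i)$ and $m_{i-1}\le m^*\le m_i$. Route the staircase from $m_{i-1}$ to $m_i$ through $m^*$, with its second part inside $M(r_i)$. Moving the increments of that part to the next staircase, one at a time, replaces $m_i$ by $m^*$.

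Now take two runs with memories $m_i$ and $m_i'$. For $i=1,\dots,n$ in this order, replace the $i$-th memory in both runs by $\min(m_i,m_i')$. This is allowed by Lemma~\ref{le:memory}(2). Afterwards the two sequences of memories agree.

(2) Choose $c_i\in\Cov(r_i)$ and put $m_i=\sigma(c_i,k_i)$. These memories are admissible by Lemma~\ref{le:memory}(5), and $m_0\le\dots\le m_n$. The entries of $m_n$ are at most $\hi(y_n)$ by parts (1) and~(5) of that lemma, and those of $m$ are at least $\hi(y_n)$ by part~(4). Part~(3) supplies the staircases.
\end{proof}

\begin{lem}\label{le:R3}
The map $p$ satisfies \textup{(R3)}.
\end{lem}

\begin{proof}
Let $\pi$ end in the stable cell $(y,m)$, and let its image $\eta$ in $\hQ$ pass through the cells $y_0,\dots,y_n$. Then $h(y_i)=i$. We obtain a corridor by taking for $r_i$ the one of $y_{i-1},y_i$ that has larger dimension.

Consider the paths of $E$ that lie over $\eta$ and end in $(y,m)$. Call such a path \emph{normal} if each silent start is immediately followed by its termination. Normal paths correspond bijectively to runs to $m$, with $m_i$ the memory at which the $i$-th visible step is taken. Each of the paths considered becomes normal by silent swaps, if we move every silent start forward to its termination.

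An adjacency of type (a) is realized by four silent swaps inside a cell $(y_i,\mu)$, where $\mu$ is a square with vertices in $M(y_i)$. An adjacency of type (b) is realized by two silent swaps inside a cell $(r_i,\mu)$, where $\mu$ is an edge with vertices in $M(r_i)$. By Lemma~\ref{le:runs}(1), all the paths considered are therefore $\approx$-equivalent to $\pi$.

By Lemma~\ref{le:tags}, a given $j$-swap of $p(\pi)$ lifts to a swap of $\eta$ across some cell $r$. This cell has $y_{j-1},y_j,y_{j+1}$ as faces, and $|h(r)-j|\le1$. Replace the segment $r_j,y_j,r_{j+1}$ of the corridor by $r$. Lemma~\ref{le:runs}(2) applies to the new corridor, with the integers $1,\dots,j,j+2,\dots,n$.

The resulting run gives a normal path $\pi_1$ over $\eta$ in which the visible steps $j$ and $j+1$ are consecutive and are taken at a memory $m'\in M(r)$. We have $\pi_1\approx\pi$, and the swap of $\pi_1$ across $(r,m')$ is the required lift.
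\end{proof}

\para{Lifting execution spaces}
We use four standard facts.
\begin{enumerate}[label=(T\arabic*)]
\item A monotone map of finite posets is a homotopy equivalence if the preimage of every principal down-set is contractible~\cite{Qui78}.
\item Let $f$ map a space $\Omega$ to a finite poset $X$. If the preimage of every principal down-set is open and contractible, then $\Omega$ is weakly homotopy equivalent to the order complex of $X$~\cite{McC66}.
\item A Serre microfibration with weakly contractible fibres is a Serre fibration, and hence a weak homotopy equivalence~\cite{Wei05}. The projection to $B$ of an open subset of $B\times\R^k$ is a Serre microfibration.
\item A nonempty path-connected space with a continuous operation that is associative, commutative and idempotent is weakly contractible.
\end{enumerate}
Fact (T4) follows by Eckmann's argument~\cite{Eck54}. The operation induces a homomorphism $\omega:G\times G\to G$ on each homotopy group $G$. Put $f(a)=\omega(a,1)=\omega(1,a)$. Idempotence gives $f(a)^2=a$, and associativity gives $f\circ f=f$. Applying $f$ to the first equation yields $f(a)^2=f(a)$. So $f(a)=1$, and $a=1$.

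\begin{lem}\label{le:R4}
For every stable state $e=(y,m)$, the projection $\Ch(E,e)\to\Ch(\hQ,y)$ is a homotopy equivalence.
\end{lem}

\begin{proof}
Fix $\gamma\in\Ch(\hQ,y)$, and let $X$ be the poset of chains whose projection refines $\gamma$. By (T1) it is enough to show that $X$ is contractible.

We first replace $X$ by a space of schedules. View $E$ inside the grid, by Lemma~\ref{le:E}. Let $W=W_V\sqcup W_C$ be the set of unit intervals on the visible and silent axes that lie between the initial state and $e$. A \emph{schedule} is a function $\theta:W\to\R$ which is strictly increasing along each axis. At time $t$ it occupies the grid cell in which the intervals with $\theta<t$ are completed and those with $\theta=t$ are active. The occupied cells of positive dimension form a cube chain of the grid.

Let $\Omega$ be the set of schedules whose chain belongs to $X$. The schedules whose chain refines a given one are described by strict inequalities between coordinates, so they form a nonempty open convex set. Since $X$ is closed under refinement, $\Omega$ is open, and by (T2) it is weakly equivalent to $X$.

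Let $\Omega_0\subseteq\R^{W_V}$ be the convex set of visible schedules that refine the chain of positions of $\gamma$. By (T3), it remains to show that each fibre $F$ of the projection $\Omega\to\Omega_0$ is weakly contractible. A point of $\Omega_0$ determines a refinement $(r_1,\dots,r_n)$ of $\gamma$, and for each time $t$ a cell $y(t)$ of $\hQ$. This cell is either some $r_i$ or one of the states $y_0,\dots,y_n$ along the chain. A silent schedule $\theta:W_C\to\R$ occupies a cell $\mu_\theta(t)$ of $G_C$ at time $t$, and
\[
F=\{\theta\mid\text{for all $t$, all vertices of $\mu_\theta(t)$ lie in $M(y(t))$}\}.
\]

The set $F$ is closed under coordinatewise maximum. Indeed,
\[
\mu_{\max(\theta,\theta')}(t)=\min\bigl(\mu_\theta(t),\mu_{\theta'}(t)\bigr).
\]
A vertex of the right-hand side arises by rounding each coordinate up or down. Rounding $\mu_\theta(t)$ and $\mu_{\theta'}(t)$ in the same way exhibits it as the minimum of two elements of $M(y(t))$. So Lemma~\ref{le:memory}(2) applies.

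Finally, $F$ is nonempty and path-connected. Since $F$ is open, any point can be moved within $F$ until its times differ from each other and from the visible times. Such a point determines a run to $m$ along the corridor $y_0,r_1,\dots,r_n,y_n$, and the points determining any given run form a nonempty convex subset of $F$. The subsets for adjacent runs are joined by letting two times cross. At the crossing, the occupied memory cell is a square with vertices in $M(y_i)$ or an edge with vertices in $M(r_i)$, so we stay in $F$. Lemma~\ref{le:runs}(1) now gives connectedness. Lemma~\ref{le:runs}(2), with $k_i=h(r_i)$, gives $F\ne\emptyset$. By (T4), $F$ is weakly contractible.
\end{proof}

\begin{thm}\label{th:euclid}
The HDA $E$ is a Euclidean complex, and $p:E\to Q$ is a resolution.
\end{thm}

\begin{proof}
Lemmas~\ref{le:E} and~\ref{le:R3} give the embedding and (R1)--(R3). Lemmas~\ref{le:R4} and~\ref{le:tags} together give (R4).
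\end{proof}

\section{Finite HDA are Bounded Petri Nets up to Hiding}\label{se:nets}

If $Q$ has cycles, then $E$ is infinite. It is periodic, however, and can be wound onto a torus. For a finite nonempty set $J$ and $P\ge3$, the \emph{torus} $T_J$ is the grid $G_J$ with all coordinates taken modulo $P$. The next lemma is the construction of~\cite[Sec.~4]{Zie16}, for processes that loop.

\begin{lem}\label{le:net}
Let $K\subseteq T_J$ be closed under faces and have an initial state. Then $K$ is the HDA of a bounded net with $P|J|$ transitions.
\end{lem}

\begin{proof}
For $j\in J$ and $k\in\Z/P$ take a control place $[j,k]$, and a transition $(j,k)$ which carries the action of $j$ and moves a token from $[j,k]$ to $[j,k+1]$. Add one semaphore place for each cell $f\in T_J\setminus K$.

For $x\in T_J$, let $n_f(x)$ count the $j$ for which $f_j$ is a face of $x_j$ on the $j$-th circle. A start raises $n_f$ by $0$ or $1$, and a termination lowers it by $0$ or $1$. These amounts depend only on $f$ and on the interval $(j,k)$ being traversed. Let the transition $(j,k)$ consume the first amount from the place $f$ and produce the second.

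Associate with $x$ the active set $\{(j,k)\mid x_j=k+\half\}$ and the following token counts: one token on $[j,x_j]$ for each integral $x_j$, none on the other control places, and $|J|-1-n_f(x)$ on each $f$. This assignment is injective and commutes with faces. All counts are nonnegative exactly if no $f\notin K$ is a face of $x$, that is, exactly if $x\in K$.

Take the marking associated with the initial state as the initial marking. At the cell associated with $x\in K$, the transition $(j,k)$ can start exactly if $x_j=k$ and $x+\half\one_j\in K$. So the HDA of the net is $K$, which is finite.
\end{proof}

This net is a PV program: it consists of $|J|$ looping sequential processes which share semaphores of capacity $|J|-1$.

\begin{thm}\label{th:main}
Let $Q$ be a finite HDA without silent directions.
\begin{enumerate}
\item One can compute a bounded Petri net, in fact a looping PV program, which is a resolution of $Q$.
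\item If $Q$ is acyclic, one can compute a finite sculpture which is a resolution of $Q$.
\end{enumerate}
In particular, the net and the sculpture are divergence-free and branching hhp-bisimilar to $Q$. For HDA of fixed dimension, the number of transitions of the net and the number of directions of the sculpture are polynomial in the number of cells of $Q$.
\end{thm}

\begin{proof}
Dimension $0$ is trivial, so let $E$ be as in Theorem~\ref{th:euclid}, and put $J=V\sqcup C$.

(1) We let $z\in(P\Z)^V$ act on the set of all cells of $E$, reachable or not, by
\[
((q,x),\mu)\mapsto\Bigl((q,x+z),\ \mu+2\sum_{v\in V}z_v\cdot\one_C\Bigr).
\]
This is well defined. Since $\psi(z)=0$, the sets $\Gen$ and $\Cov$ do not change, and $\lo$, $\hi$ and all counters are shifted by the same amount. The action is free and commutes with faces and with $p$.

Reduction modulo $P$ maps $E$ onto a subcomplex $K$ of $T_J$ and is constant on orbits. Conversely, take two cells with the same image. After translating one of them, we may assume that they have the same position $x$, and hence the same $\lo$ and $\hi$. By (M2) their counters lie in one interval of length at most $2d+4<P$. So the counters agree, and the cells are equal by Lemma~\ref{le:E}.

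Thus $K$ is the quotient of $E$ by the action, and $p$ induces a hiding map $K\to Q$. Paths, swaps and cube chains of $K$ lift uniquely to $E$, and the execution space of a state of $K$ is the disjoint union of those of its preimages. Hence $K\to Q$ inherits (R1)--(R4). By Lemma~\ref{le:net}, $K$ is a bounded net.

(2) Paths of $Q$ have fewer than $N$ steps. Hence on reachable cells of $E$ the height is less than $N$, and all coordinates lie between $0$ and $N+d+2$. So $E$ is a sculpture with at most $(N+d+2)|J|$ directions.

The bisimilarity is Proposition~\ref{pr:bisim}. The size bounds follow from $|V|\le N(2N)^{2^d}$, $P\le2\max(|V|,2d+4)$ and $|C|\le NP^{d+1}(2N)^{2^d}$.
\end{proof}

By the equivalences of~\cite[Sec.~3]{FJTZ21}, part (2) also holds for regular ST-structures and for regular Chu spaces over $\mathbf 3$, with each event labelled by an action or by $\tau$.

\section{Decidability without Silent Events}\label{se:decide}

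A sculpture that is hhp-bisimilar to $Q$ may have many copies of each event of $Q$, so the search for one is not obviously finite. Each requirement on it, however, involves only the events of one path. This places the problem in the \emph{guarded fragment} of first-order logic with equality, where quantifiers have the form $\forall\vec x\,(A\to\varphi)$ or $\exists\vec x\,(A\wedge\varphi)$ for an atom $A$ containing all free variables of $\varphi$. Satisfiability of guarded sentences is decidable, and every satisfiable guarded sentence has a finite model~\cite{Gra99}.

\begin{thm}\label{th:decide}
Consider only HDA and nets without silent directions. For a finite acyclic HDA $Q$ the following are equivalent, and it is decidable whether they hold.
\begin{enumerate}
\item $Q$ is hhp-bisimilar to a sculpture, possibly infinite.
\item $Q$ is hhp-bisimilar to a finite sculpture.
\item $Q$ is hhp-bisimilar to a Petri net.
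\end{enumerate}
\end{thm}

\begin{proof}
(2)$\Rightarrow$(3) is Lemma~\ref{le:net} with $P=3$.

(3)$\Rightarrow$(1). Assign to each path of the net the vector in which every step contributes $\half$ to the coordinate of its transition. This vector determines the final cell. The vectors form a Euclidean complex with the same paths and swaps as the net, and splitting its directions gives a sculpture.

For (1)$\Rightarrow$(2) and decidability, we construct a guarded sentence $\Phi$ that describes a sculpture together with a bisimulation. Let $H$ be the largest number of starts on a path of $Q$. A path of a sculpture is determined by its trace and the list $\vec x$ of its directions, in the order in which they start. We use three kinds of predicates on directions:
\begin{itemize}
\item $L_a(x)$, for an action $a$ of $Q$, says that $x$ has label $a$;
\item $K_{k,T}(x_1,\dots,x_k)$, for $k\le H+1$ and $T\subseteq\{1,\dots,k\}$, says that there is a cell in which exactly $x_1,\dots,x_k$ have started and exactly the $x_i$ with $i\in T$ have terminated;
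\item $R_\rho(\vec x)$, for each of the finitely many paths $\rho$ of $Q$, says that $\rho$ is related to the path with the same trace and with list $\vec x$.
\end{itemize}
That a given trace and a list $\vec x$ describe a path is expressed by a conjunction of $L$- and $K$-atoms.

Call a \emph{rearrangement} any of the following moves: deleting the last step, terminating the $i$-th started event, or making a $j$-swap. A rearrangement determines a new trace and a new list $\vec x\,'$, whose entries are among those of $\vec x$. It is possible in a sculpture exactly if the new trace and list describe a path. Let $\Phi$ be the conjunction of the following statements, with $\vec x$ and any free $y$ universally quantified.
\begin{enumerate}[label=(\alph*)]
\item The entries of a tuple in $K_{k,T}$ are distinct and have exactly one label each. The predicates $K_{k,T}$ are closed under faces, and under permuting the arguments together with $T$.
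\item $R_\rho$ holds for the empty path. If $R_\rho(\vec x)$, then the trace of $\rho$ and $\vec x$ describe a path.
\item If $\rho'$ is a rearrangement of $\rho$, then $R_\rho(\vec x)\to R_{\rho'}(\vec x\,')$. If $\rho'$ extends $\rho$ by a start, then $R_\rho(\vec x)\to\exists y\,R_{\rho'}(\vec x,y)$.
\item If $R_\rho(\vec x)$ and a given rearrangement is possible in the sculpture, then $\bigvee_{\rho'}R_{\rho'}(\vec x\,')$, where $\rho'$ ranges over the results of that rearrangement on $\rho$.
\item Let $\rho$ have $k$ starts, of which those in $T$ are terminated. For each action $a$,
\[
K_{k+1,T}(\vec x,y)\wedge L_a(y)\wedge R_\rho(\vec x)\ \to\ \bigvee_{\rho'}R_{\rho'}(\vec x,y),
\]
where $\rho'$ ranges over the extensions of $\rho$ by a start labelled $a$.
\end{enumerate}
Every premise contains an atom with all universally quantified variables, and the body of each existential quantifier is an atom. So $\Phi$ is guarded.

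A sculpture with an hhp-bisimulation to $Q$ gives a model of $\Phi$ on its set of directions, with a dummy element added if this set is empty. Conversely, a model defines a sculpture by (a) and (b). The relation given by the $R_\rho$ respects traces by (b), matches the moves of $Q$ by (c), and matches the moves of the sculpture by (d) and (e). So it is an hhp-bisimulation. Hence (1) says that $\Phi$ has a model, and (2) says that it has a finite one. The theorem now follows from~\cite{Gra99}.
\end{proof}

\section{Conclusion}\label{se:conc}

Once events may be hidden, bounded Petri nets capture all finite HDA, and sculptures capture all finite acyclic HDA. One construction preserves both the branching behaviour with its homotopies and the homotopy types of execution spaces. The introduction claimed three limits to this result. They are stated next and proved in Appendix~\ref{ap:limits}.

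\begin{thm}\label{th:limits}\leavevmode
\begin{enumerate}
\item The speed game is not hhp-bisimilar to any sculpture or net without silent directions.
\item If \textup{(B4)} is strengthened by requiring $\rho_0=\rho$, then the speed game is not branching hhp-bisimilar to any sculpture or net.
\item There is a finite sculpture without silent directions which is not branching hhp-bisimilar to any safe net.
\end{enumerate}
\end{thm}

Several quantitative questions remain. Our nets have exponentially many places in the number of their transitions, and the capacity of their semaphores grows with $Q$. We do not know whether polynomially many places suffice in fixed dimension, or whether a universal bound on the number of tokens per place does. We have also not determined the complexity of the problem in Theorem~\ref{th:decide}.

\appendix

\section{Proofs for Section~\ref{se:conc}}\label{ap:limits}

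\begin{proof}[Proof of Theorem~\ref{th:limits}]
Part (1) is a special case of part (2).

(2) Let $K$ be a sculpture or a net. In either case, a cell $e$ is determined by a direction $u\in\lambda(e)$ and the face $t_ue$. Suppose that $\mathcal R$ is a bisimulation of the strengthened kind between $K$ and the speed game.

For $i=1,2$, let $\rho_i$ be the path $a^+d^+a^-$ through the square $q_i$ of Figure~\ref{fig:speed}. Both are one swap away from the same path $a^+a^-d^+$. By (B2), some path of $K$ is related to $\rho_1$. Choose a shortest path related to $\rho_1$ or $\rho_2$. Two applications of the strengthened (B4) give a homotopic path related to the other one. So we have homotopic paths $\pi_1\rel\rho_1$ and $\pi_2\rel\rho_2$, both of minimal length.

Neither $\pi_i$ ends with a silent step, since by (B1) and (B3) we could delete it. So both end by terminating their only event labelled $a$. Homotopic paths start the same directions and end in the same cell. Hence deleting the last steps gives paths $\pi_1'$ and $\pi_2'$ which still end in the same cell. By (B1) and (B3), $\pi_i'$ is related to the prefix of $\rho_i$ that ends in $q_i$.

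From $q_1$ one can terminate $d$ and then start $b$. By (B2), $\pi_1'$ has an extension with exactly these visible steps. The same steps extend $\pi_2'$, so by (B2) they can also be taken from $q_2$. But after terminating $d$ in $q_2$, the action $b$ cannot start while $a$ is running. This is a contradiction.

(3) We use Winskel's parallel switch~\cite{Win86}, the sculpture
\[
S=\bigl\{x\in\{0,\half,1\}^{\{a,b,c\}}\bigm|x_c=0\text{ or }x_a=1\text{ or }x_b=1\bigr\}.
\]
Here the sequential path $abc$ is homotopic both to $acb$ and to $bca$, but $c$ cannot be the first action.

In a safe net, call transitions $u$ and $v$ \emph{independent} if ${}^\bullet u\cup u^\bullet$ and ${}^\bullet v\cup v^\bullet$ are disjoint. By safety, two transitions that are active in a common reachable cell are independent. The starts of a path, in their order, form a firing sequence. Define the \emph{causal order} on these starts as the transitive closure of ``earlier and not independent''. Neither a swap nor an extension changes the causal order among the existing starts. Moreover, the starts causally below a given one, followed by that start, form a firing sequence, because adjacent independent transitions commute.

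Suppose that a safe net is branching hhp-bisimilar to $S$, and let $\pi$ be a path related to $abc$. By (B4), silent extensions and swaps turn $\pi$ into a path related to $acb$. So the start labelled $b$ is not causally below the one labelled $c$ in $\pi$. Using $bca$, the same holds for $a$. Hence the net can start $c$ after silent transitions only, which contradicts (B1) and (B2).
\end{proof}

\end{document}
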